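\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\ol{\overline}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\bs{\setminus}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\H{\mathbb{H}}
\def\cO{\mathcal{O}}
\def\cL{\mathcal{L}}
\def\cU{\mathcal{U}}
\def\id{\mathrm{id}}

\begin{document}

\centerline{\bf EMBEDDING SOLVABLE COVERINGS}
\centerline{\bf OF OPEN RIEMANN SURFACES IN $\C^2$}
\vskip 15mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}\label{intro}
A Riemann surface is \emph{open} if it is connected and noncompact. A
conjecture going back to Forster \cite{For} and to Bell and Narasimhan
\cite[Conjecture 3.7]{BN} asserts that every open Riemann surface embeds
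properly holomorphically in $\C^2$. It is the missing one-dimensional case of
the embedding theorem of Eliashberg, Gromov and Sch\"urmann \cite{EG,Sch}.

The conjecture is known for many domains in the plane \cite{GS,FW2}, in tori
\cite{Wol} and in hyperelliptic surfaces \cite{CF,KP}, and there is no
topological obstruction \cite{AlL}; see \cite{AF} for a recent account.
Forstneri\v c and Wold \cite{FW1} proved that the interior of a compact
bordered Riemann surface embeds properly in $\C^2$ as soon as the compact
surface embeds. For bordered surfaces the whole difficulty is therefore to
find an injective immersion. Double points of curves in $\C^2$ cannot be
removed by perturbation, and the known classes of examples rest on explicit
plane models. We show that the existence of an injective immersion passes from
a surface to a large class of its coverings.

By a \emph{Galois covering} with group $G$ we mean the quotient map
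$X\to X/G$ of a faithful, properly discontinuous holomorphic action on a
connected Riemann surface. Branching is allowed.

\begin{theorem}\label{main}
Let $Y$ be an open Riemann surface with an injective holomorphic immersion in
$\C^2$. Let $\pi\colon X\to Y$ be a Galois covering with finite solvable
group, all of whose ramification indices are powers of two. Then
\begin{enumerate}
\item[(i)] $X$ is biholomorphic to a closed smooth complex curve in a
pseudoconvex Runge domain in $\C^2$;
\item[(ii)] every relatively compact, smoothly bounded domain in $X$ embeds
properly holomorphically in $\C^2$.
\end{enumerate}
\end{theorem}

The index $1$ counts as a power of two, so all unbranched Galois coverings
with finite solvable group are included. So are all double coverings, with
arbitrary branch set, and the Galois closures of simply branched coverings of
degree three or four. By (i) the theorem can be iterated. One may start from
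any domain in $\C$ or in a smooth affine plane curve.

We do not prove the full conjecture. Theorem \ref{main} settles it for all
bordered domains in these coverings, but the embedding of $X$ itself need not
be proper, and we obtain nothing for a general once-punctured compact surface.

Theorem \ref{main} is deduced from the next result. As usual, $\cO(Y)$ is the
algebra of holomorphic functions on $Y$, and a domain $\Omega\subset\C^2$ is
\emph{Runge} if polynomials are dense in $\cO(\Omega)$.

\begin{theorem}\label{tube}
Let $\phi\colon Y\to\C^2$ be an injective holomorphic immersion of an open
Riemann surface, let $K\subset Y$ be compact and let $\eps>0$. There is a
biholomorphic map $F$ of $Y\times\C$ onto a Runge domain in $\C^2$ such that
$|F(y,0)-\phi(y)|<\eps$ for all $y\in K$.
\end{theorem}

For embeddings with locally closed, polynomially convex image this is the
Runge tube theorem of Forstneri\v c and Wold \cite[Theorem 1.1]{FW3}, the
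earlier result closest to ours. We use their idea of contracting the fibres
and undoing the contraction by an automorphism of $\C^2$. The convexity
assumption, which fails even for an annulus in a line, is removed by passing
through algebraic curves.

The main observation of this paper is that a tube produces new embedded
curves. A curve $X\subset Y\times\C$ is carried into $\C^2$ by $F$. It then
has a tube $X\times\C$ of its own, in which the next covering can be placed.
Each step thus adjoins a function without raising the ambient dimension.
Finite coverings lying in $Y\times\C$ are the polynomial coverings of topology
(see \cite{Han}), and the repeated adjunction of small roots recalls Wermer's
construction of hulls without analytic structure \cite{Wer}.

Section \ref{infinite} extends Theorem \ref{main} to infinite coverings. In
Section \ref{examples} we apply it to all principal modular curves, and we
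find in every genus $g\ge2$ a once-punctured compact surface that embeds in
$\C^2$ holomorphically but not algebraically.

\section{Proof of the main theorems}\label{proof}
We write $\Delta$ for the open unit disc and $\|\cdot\|_K$ for the supremum
norm on $K$. An injective holomorphic map $\sigma$ from a neighborhood of a
compact set $M\subset\C^2$ to $\C^2$ is called \emph{approximable at $M$} if,
on some neighborhood of $M$, it is a uniform limit of holomorphic
automorphisms $A_k$ of $\C^2$. In that case $A_k^{-1}\to\sigma^{-1}$ uniformly
near $\sigma(M)$, so $\sigma^{-1}$ is approximable at $\sigma(M)$. If also
$\tau$ is approximable at $\sigma(M)$, then $\tau\circ\sigma$ is approximable
at $M$.

We use the Anders\'en--Lempert theorem \cite{AnL} in the form given by
Forstneri\v c and Rosay.

\begin{theorem}[Theorem 2.1 in \cite{FR}]\label{AL}
Let $\Omega\subset\C^2$ be open and let $\sigma_t\colon\Omega\to\C^2$,
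$t\in[0,1]$, be injective holomorphic maps, smooth in $(t,z)$, with
$\sigma_0=\id$. If $M\subset\Omega$ is compact and $\sigma_t(M)$ is
polynomially convex for every $t$, then $\sigma_1$ is approximable at $M$.
\end{theorem}

The following consequence is standard, and we recall the argument.

\begin{lemma}\label{stable}
Let $U$ be an open neighborhood of a compact polynomially convex set
$M\subset\C^2$. There is $\eta>0$ such that every holomorphic map
$\gamma\colon U\to\C^2$ with $\|\gamma-\id\|_U<\eta$ is approximable at $M$.
\end{lemma}

\begin{proof}
Choose an open set $U'$ with $M\subset U'\Subset U$. By
\cite[Theorem 2.6.11]{Hor} there is a smooth strongly plurisubharmonic
exhaustion function $\rho$ on $\C^2$ with
$M\subset N:=\{\rho\le0\}\subset U'$. Let $\kappa$ be a smooth function with
compact support in $U$ which equals $1$ on $U'$, and put
$$\gamma_t=\id+t\kappa\,(\gamma-\id),\qquad t\in[0,1].$$
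These maps equal the identity outside a fixed compact set. For small $\eta$
they are $\mathcal C^2$-close to the identity by the Cauchy estimates. They
are then diffeomorphisms of $\C^2$, and each $\rho\circ\gamma_t^{-1}$ is a
strongly plurisubharmonic exhaustion function. Hence its sublevel set
$\gamma_t(N)$ is polynomially convex. Since $\gamma_t$ is holomorphic on $U'$,
Theorem \ref{AL} applies.
\end{proof}

Let $\phi$, $K$ and $\eps$ be as in Theorem \ref{tube}. Exhaust $Y$ by compact
connected domains $K_j$ with real analytic boundary such that $K\subset K_1$,
$K_j\subset\mathrm{int}\,K_{j+1}$, and $Y\bs K_j$ has no relatively compact
component. Each $K_j$ is then $\cO(Y)$-convex.

Holomorphic line bundles on $Y$ are trivial \cite[\S30]{For2}, so $Y$ carries
a holomorphic vector field $\xi$ without zeros. The components of
$d\phi(\xi)=(a,b)$ have no common zero, so $ad-bc=1$ for some $c,d\in\cO(Y)$.
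Thus $\nu=(c,d)$ is everywhere transverse to $\phi$. For a holomorphic map
$\psi$ from an open subset of $Y$ to $\C^2$ we set
$$\Theta_\psi(y,w)=\psi(y)+w\,\nu(y),\qquad w\in\C.$$

Choose $\eps/2>\delta_1>\delta_2>\ldots>0$ and let $\cU_j$ be the convex set
of maps $\psi$, holomorphic near $K_{j+1}$, with
$\|\psi-\phi\|_{K_{j+1}}<\delta_j$. By the Cauchy estimates we may take
$\delta_j$ so small that every $\psi\in\cU_j$ is injective, immersive and
transverse to $\nu$ on $K_j$. Then $\Theta_\psi$ is injective on
$K_j\times\{0\}$ and locally biholomorphic along this set. By compactness it
is injective on a neighborhood of $K_j\times\{0\}$, and one neighborhood
serves for all $\psi$ on a given segment in $\cU_j$. The symbol
$\Theta_\psi^{-1}$ refers to such a neighborhood.

\subsection{Algebraic approximation}\label{algebraic}
Let $C_j$ be the double of $K_{j+2}$, a compact Riemann surface, and choose a
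point $p_j\in C_j\bs K_{j+2}$. Then $R_j=C_j\bs\{p_j\}$ is an affine curve. Let
$\C[R_j]$ be its algebra of regular functions, that is, of meromorphic
functions on $C_j$ with no pole except possibly $p_j$.

For $i\le j+1$ the set $C_j\bs K_i$ is connected, because every component of
$K_{j+2}\bs K_i$ meets the boundary of $K_{j+2}$ and the mirror half of $C_j$
is connected. By Runge's theorem on compact surfaces \cite{Roy}, every function
holomorphic near $K_i$ is a uniform limit on $K_i$ of elements of $\C[R_j]$.
Applying the same theorem to $K_i\cup\{x\}$, we get
\begin{equation}\label{separate}
\textrm{for each } x\in R_j\bs K_i \textrm{ there is } u\in\C[R_j]
\textrm{ with } |u(x)|>\|u\|_{K_i}.
\end{equation}

Call a pair $\psi=(f,g)\in\C[R_j]^2$ \emph{primitive} if $f$ and $g$ both have
poles at $p_j$, of coprime orders. By the Riemann--Roch theorem, $\C[R_j]$
contains functions of pole orders $n$ and $n+1$ for every large $n$. Adding
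small multiples of them to a given pair, we see that every map to $\C^2$
holomorphic near $K_{j+1}$ is a uniform limit on $K_{j+1}$ of primitive pairs,
whose pole orders may be taken as large as we wish.

\begin{lemma}\label{convex}
If $\psi\in\C[R_j]^2$ is primitive and $i\le j+1$, then $\psi(K_i)$ is
polynomially convex.
\end{lemma}

\begin{proof}
Write $\psi=(f,g)$. The map $\psi\colon R_j\to\C^2$ is finite, so its image is
a closed algebraic curve. This curve contains the polynomial hull $H$ of
$\psi(K_i)$.

The degree of the function field of $C_j$ over $\C(f,g)$ divides both $\deg f$
and $\deg g$, hence equals one. As $\C[R_j]$ is a finite module over
$\C[f,g]$, its generators have a common denominator. So there is a polynomial
$q$ on $\C^2$ with $q\circ\psi\not\equiv0$ and
$$(q\circ\psi)\,\C[R_j]\subset\C[f,g].$$
Suppose that $\psi(x)\in H$ and $q(\psi(x))\ne0$. For $u\in\C[R_j]$ and
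$n\ge1$ the function $(q\circ\psi)u^n$ is a polynomial in $\psi$, whence
$$|q(\psi(x))|\,|u(x)|^n\le\|q\circ\psi\|_{K_i}\,\|u\|_{K_i}^n.$$
Letting $n\to\infty$ gives $|u(x)|\le\|u\|_{K_i}$, so $x\in K_i$ by
(\ref{separate}). Consequently $H\bs\psi(K_i)$ is finite.

A point of this finite set would be isolated in $H$. By the Oka--Weil theorem
some polynomial would then be close to $1$ at that point and close to $0$ on
$\psi(K_i)$, contrary to the definition of the hull. Thus $H=\psi(K_i)$.
\end{proof}

For each $j$ fix a primitive pair $\phi_j\in\C[R_j]^2$ lying in $\cU_j$, and
put $\Theta_j=\Theta_{\phi_j}$.

\begin{lemma}\label{thick}
There are an open set $V_j\supset K_j$ in $Y$ and a number $s_j>0$ such that
$\Theta_j$ is injective on $V_j\times s_j\Delta$ and
$\Theta_j(K_j\times r\ol\Delta)$ is polynomially convex for $0\le r<s_j$.
\end{lemma}

\begin{proof}
Choose $V_j$ and $s>0$ such that $\Theta_j$ is injective on
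$V_j\times s\Delta$. By Lemma \ref{convex}, the set $\phi_j(K_j)$ has a compact
polynomially convex neighborhood $N\subset\Theta_j(V_j\times s\Delta)$. Take
$s_j\in(0,s)$ with $\Theta_j(K_j\times s_j\ol\Delta)\subset N$.

For $r<s_j$ the hull of $M=\Theta_j(K_j\times r\ol\Delta)$ lies in $N$. Let
$z\in N\bs M$. Since $K_j\times r\ol\Delta$ is $\cO(Y\times\C)$-convex, there
is $u\in\cO(Y\times\C)$ such that $v=u\circ\Theta_j^{-1}$ satisfies
$|v(z)|>\|v\|_M$. By the Oka--Weil theorem $v$ is a uniform limit of
polynomials on $N$. So $z$ is not in the hull of $M$.
\end{proof}

The maps $\phi_j$ and $\phi_{j+1}$ are algebraic on different affine curves.
The next proposition links them.

\begin{proposition}\label{link}
The map $\Theta_{j+1}\circ\Theta_j^{-1}$ is approximable at $\phi_j(K_j)$.
\end{proposition}

\begin{proof}
The set $M=\phi_{j+1}(K_j)$ is polynomially convex by Lemma \ref{convex}. Let
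$\eta$ be the number given by Lemma \ref{stable} for $M$ and
$$U=\Theta_{j+1}(\mathrm{int}\,K_{j+1}\times s_{j+1}\Delta).$$
Since $\phi_{j+1}\in\cU_j$, there is a primitive pair $\psi\in\C[R_j]^2$ in
$\cU_j$ with $\|\psi-\phi_{j+1}\|_{K_{j+1}}<\eta$, both of whose pole orders
exceed those of $\phi_j$. We have
$\Theta_\psi(y,w)-\Theta_{j+1}(y,w)=\psi(y)-\phi_{j+1}(y)$. Hence
$\gamma=\Theta_\psi\circ\Theta_{j+1}^{-1}$ satisfies $\|\gamma-\id\|_U<\eta$
and is approximable at $M$.

Consider the segment $\psi_t=(1-t)\phi_j+t\psi$ in $\cU_j$. For $t>0$ the pair
$\psi_t$ has the same pole orders as $\psi$, while $\psi_0=\phi_j$. So $\psi_t$
is primitive for all $t\in[0,1]$, and $\psi_t(K_j)$ is polynomially convex.
Theorem \ref{AL}, applied to $\sigma_t=\Theta_{\psi_t}\circ\Theta_j^{-1}$,
shows that $\sigma_1$ is approximable at $\phi_j(K_j)$. It maps this set onto
$\psi(K_j)=\gamma(M)$. Therefore
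$\gamma^{-1}\circ\sigma_1=\Theta_{j+1}\circ\Theta_j^{-1}$ is approximable at
$\phi_j(K_j)$.
\end{proof}

\subsection{Construction of the tube}\label{construction}
We now prove Theorem \ref{tube}. The sets $L_j=K_j\times j\ol\Delta$ exhaust
$Y\times\C$. We construct maps of the form
\begin{equation}\label{form}
F_j(y,w)=A_j\big(\Theta_j(y,r_jw)\big),\qquad
A_j\in\mathrm{Aut}\,\C^2,\quad 0<r_j<s_j/j.
\end{equation}
By Lemma \ref{thick}, such a map is injective near $L_j$ and $F_j(L_j)$ is
polynomially convex. We begin with $A_1=\id$ and any $r_1\in(0,s_1)$.

Suppose that $F_j$ and $\eps_j>0$ are given. We find $F_{j+1}$ with
\begin{equation}\label{close}
\|F_{j+1}-F_j\|_{L_j}<\eps_j.
\end{equation}
By Proposition \ref{link}, the map $\sigma=\Theta_{j+1}\circ\Theta_j^{-1}$ is
injective and a uniform limit of automorphisms on an open set
$W\supset\phi_j(K_j)$. Choose $r_{j+1}\in(0,r_j)$ so small that
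$$r_{j+1}<\frac{s_{j+1}}{j+1}\qquad\textrm{and}\qquad
\Theta_j(K_j\times jr_{j+1}\ol\Delta)\subset W.$$
For $r_{j+1}/r_j\le\lambda\le1$ define $\tau_\lambda$ on
$\Theta_j(V_j\times s_j\Delta)$ by
$$\tau_\lambda\big(\Theta_j(y,w)\big)=\Theta_j(y,\lambda w).$$
These maps are injective and $\tau_1=\id$. By Lemma \ref{thick} they send
$M=\Theta_j(K_j\times jr_j\ol\Delta)$ to polynomially convex sets. So
$\tau=\tau_{r_{j+1}/r_j}$ is approximable at $M$ by Theorem \ref{AL}. As
$\tau(M)\subset W$, the same holds for $\sigma\circ\tau$. For $(y,w)\in L_j$ we
have
$$(\sigma\circ\tau)\big(\Theta_j(y,r_jw)\big)=\Theta_{j+1}(y,r_{j+1}w).$$
Choose an automorphism $B$ close to $(\sigma\circ\tau)^{-1}$ on
$\sigma(\tau(M))$ and put $A_{j+1}=A_j\circ B$. If the approximation is close
enough, the map $F_{j+1}$ given by (\ref{form}) satisfies (\ref{close}).

Take $\eps_1=\eps/4$. For $j\ge2$, once $F_j$ is known, choose
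$\eps_j<\eps_{j-1}/2$ so small that every holomorphic map which is
$2\eps_j$-close to $F_j$ on $L_j$ is an injective immersion on $L_{j-1}$. Then
$F_j$ converges locally uniformly to an injective holomorphic map
$F\colon Y\times\C\to\C^2$, and
$$\|F(\cdot,0)-\phi\|_{K_1}\le2\eps_1+\delta_1<\eps.$$

To see that the image is Runge, let $u\in\cO(Y\times\C)$ and let
$Q\subset F(Y\times\C)$ be compact. For large $j$ we have $Q\subset F_j(L_j)$,
and $u\circ F_j^{-1}\to u\circ F^{-1}$ uniformly on $Q$. Each
$u\circ F_j^{-1}$ is holomorphic near the polynomially convex set $F_j(L_j)$,
so it is a uniform limit of polynomials there. This proves Theorem \ref{tube}.

\begin{remark}\label{generators}
It follows that polynomials in the two components of $F(\cdot,0)$ are dense in
$\cO(Y)$. Conversely, two functions generating a dense subalgebra of $\cO(Y)$
define an injective immersion. So $Y$ immerses injectively in $\C^2$ if and
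only if $\cO(Y)$ has two topological generators.
\end{remark}

\subsection{Conclusion}\label{conclusion}
Call a holomorphic map $\pi\colon X\to Y$ of open Riemann surfaces
\emph{admissible} if, for every injective holomorphic immersion
$\phi\colon Y\to\C^2$, the map $\phi\circ\pi$ is a locally uniform limit of
injective holomorphic immersions $X\to\C^2$. By approximating twice we see
that a composition of admissible maps is admissible.

\begin{lemma}\label{lift}
If there is $h\in\cO(X)$ such that $(\pi,h)\colon X\to Y\times\C$ is an
injective immersion, then $\pi$ is admissible.
\end{lemma}

\begin{proof}
Given $\phi$, a compact set $L\subset X$ and $\eps>0$, take $F$ from Theorem
\ref{tube} with $K=\pi(L)$. For $t\ne0$ the map $x\mapsto F(\pi(x),th(x))$ is an
injective immersion of $X$. For small $t$ it is $\eps$-close to $\phi\circ\pi$
on $L$.
\end{proof}

\begin{lemma}\label{cyclic}
A Galois covering $\pi\colon X\to Y$ of an open Riemann surface, with group
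$G$, is admissible in each of the following cases:
\begin{enumerate}
\item[(a)] $\pi$ is unbranched and $G$ is isomorphic to a subgroup of $\C^*$;
\item[(b)] $G$ has order two.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases there is an injective character $\chi\colon G\to\C^*$. Define a
sheaf of $\cO_Y$-modules by
$$\cL(V)=\{h\in\cO(\pi^{-1}(V))\colon h\circ g=\chi(g)h
\textrm{ for all } g\in G\}.$$
If $V$ is a disc without branch values, then $\pi^{-1}(V)$ is a disjoint union
of discs $gU$, $g\in G$. The function equal to $\chi(g)$ on $gU$ freely
generates $\cL$ over $V$. Over a small disc around a branch value, which occurs
only in case (b), we have $\pi(t)=t^2$ in suitable coordinates. There $\cL$
consists of the odd functions and is freely generated by $t$.

Thus $\cL$ is a line bundle on $Y$. It is trivial, so it has a global generator
$h\in\cO(X)$. This function has simple zeros at the ramification points and no
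other zeros, so $(\pi,h)$ is an immersion. A ramified fibre consists of one
point. On any other fibre $Gx$ the values $\chi(g)h(x)$ are pairwise distinct.
Hence $(\pi,h)$ is injective and Lemma \ref{lift} applies.
\end{proof}

\begin{proposition}\label{finite}
Let $\pi\colon X\to Y$ be a Galois covering of an open Riemann surface with
finite solvable group $G$, whose ramification indices are powers of two. Then
$\pi$ is admissible.
\end{proposition}

\begin{proof}
Choose subgroups $G=G_0\supset G_1\supset\ldots\supset G_k=\{1\}$ such that
$G_i$ is normal of prime index $\ell_i$ in $G_{i-1}$. Then $\pi$ is the
composition of the cyclic coverings $X/G_i\to X/G_{i-1}$. A ramification index
of the $i$-th covering is $1$ or $\ell_i$, and it divides a ramification index
of $\pi$. So either $\ell_i=2$ or this covering is unbranched. Every factor is
therefore admissible by Lemma \ref{cyclic}.
\end{proof}

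We can now prove Theorem \ref{main}. By Proposition \ref{finite}, $X$ has an
injective holomorphic immersion in $\C^2$. Applying Theorem \ref{tube} to it
gives a biholomorphic map $F$ of the Stein manifold $X\times\C$ onto a Runge
domain, in which $F(X\times\{0\})$ is a closed smooth curve. This is (i).

For (ii) we use \cite[Corollary 1.2]{FW1}: if $\ol D$ is a compact bordered
Riemann surface with smooth boundary and $\ol D\to\C^2$ is a $\mathcal C^1$
embedding holomorphic in $D$, then $D$ embeds properly holomorphically in
$\C^2$. For a smoothly bounded domain $D\Subset X$, the restriction of
$F(\cdot,0)$ to $\ol D$ is such an embedding.

\section{Infinite coverings}\label{infinite}
Because admissibility includes approximation, it survives passage to infinite
towers. Recall that a group is \emph{residually solvable} if every element
other than the identity has nontrivial image in some solvable quotient. It is
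\emph{residually finite solvable} if these quotients can be chosen finite.

\begin{theorem}\label{residual}
Let $Y$ be an open Riemann surface with an injective holomorphic immersion in
$\C^2$, and let $\pi\colon X\to Y$ be a Galois covering with group $G$. Assume
one of the following:
\begin{enumerate}
\item[(a)] $\pi$ is unbranched and $G$ is residually solvable;
\item[(b)] the ramification indices of $\pi$ are powers of two and $G$ is
residually finite solvable.
\end{enumerate}
Then $\pi$ is admissible, and both conclusions of Theorem \ref{main} hold for
$X$.
\end{theorem}

For example, the universal abelian covering of every plane domain embeds in
$\C^2$.

\begin{proof}
Only admissibility has to be shown, since the two conclusions then follow as in
subsection \ref{conclusion}. The group $G$ is countable, because it acts
properly discontinuously.

\paragraph{(I.) Passing to the limit.}
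Let $G=N_0\supset N_1\supset\ldots$ be subgroups with trivial intersection, and
let $\pi_j\colon X\to X_j=X/N_j$ be the quotient maps. We claim that $\pi$ is
admissible if every map $X_j\to X_{j-1}$ is admissible.

Exhaust $X$ by compact sets $E_j\subset\mathrm{int}\,E_{j+1}$, with $E_1$
prescribed. For each $j$ only finitely many $g\in G$ satisfy
$gE_j\cap E_j\ne\emptyset$. After passing to a subsequence of the groups
$N_1,N_2,\ldots$ we may therefore assume that $\pi_j$ is injective and
immersive on $E_j$ for $j\ge1$.

Let $\phi_0$ be an injective immersion of $X_0=Y$ and let $\eps_1>0$. By
admissibility we can choose inductively injective holomorphic immersions
$\phi_j\colon X_j\to\C^2$ with
$$\|\phi_j\circ\pi_j-\phi_{j-1}\circ\pi_{j-1}\|_{E_j}<\eps_j.$$
Once $\phi_j$ is known, we take $\eps_{j+1}<\eps_j/2$ so small that every
holomorphic map which is $2\eps_{j+1}$-close to $\phi_j\circ\pi_j$ on $E_{j+1}$
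is an injective immersion on $E_j$. The maps $\phi_j\circ\pi_j$ then converge to
an injective immersion of $X$ which is $2\eps_1$-close to $\phi_0\circ\pi$ on
$E_1$. This proves the claim.

\paragraph{(II.) The unbranched case.}
Suppose first that $G$ is abelian. There are characters
$\chi_1,\chi_2,\ldots\colon G\to\C^*$ whose kernels have trivial intersection.
Put $N_j=\ker\chi_1\cap\ldots\cap\ker\chi_j$. The character $\chi_j$ embeds
$N_{j-1}/N_j$ in $\C^*$, so $\pi$ is admissible by Lemma \ref{cyclic}(a) and
(I.).

If $G$ is residually solvable, its derived series has trivial intersection. The
successive coverings determined by this series are unbranched and abelian,
hence admissible. Now apply (I.) again.

\paragraph{(III.) The branched case.}
Under assumption (b) there is a decreasing sequence of normal subgroups $N_j$
with trivial intersection such that each $G/N_j$ is finite and solvable. The
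ramification indices of $X_j\to X_{j-1}$ divide those of $\pi$. So these maps
are admissible by Proposition \ref{finite}, and (I.) completes the proof.
\end{proof}

\section{Algebraic examples}\label{examples}
A smooth closed algebraic curve in $\C^2$ carries a regular 1-form without
zeros, by the adjunction formula. This prevents most affine curves from
embedding algebraically in the plane. Theorem \ref{main} yields holomorphic
embeddings in the presence of this obstruction.

Let $Y=\{y^2=P(x)\}\subset\C^2$, where $P$ has degree $2k+1\ge3$ and simple
roots. Its compactification $\ol Y=Y\cup\{\infty\}$ has genus $k$. Choose
distinct points $q_1,\ldots,q_m\in Y$ with $m$ odd. By Riemann's existence
theorem there is a double covering $\pi\colon\ol X\to\ol Y$ branched exactly
over $q_1,\ldots,q_m,\infty$. The surface $X=\pi^{-1}(Y)$ has one puncture and
genus $2k+(m-1)/2$.

\begin{proposition}\label{nonalg}
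The affine curve $X$ embeds holomorphically in $\C^2$, and the complement in
$\ol X$ of any smoothly bounded closed disc with the puncture in its interior
embeds properly. If $q_1+\ldots+q_m$ is not the divisor of a regular function
on $Y$, then no pair of regular functions on $X$ is an injective immersion.
\end{proposition}

\begin{proof}
The first sentence follows from Theorem \ref{main}. Suppose that a pair of
regular functions is an injective immersion of $X$. Having a pole at the only
puncture, it is proper, so it is an isomorphism onto a smooth closed plane
curve. Hence $X$ carries a regular 1-form $\omega$ without zeros.

The form $dx/y$ is regular and has no zeros on $Y$. So $u=\pi^*(dx/y)/\omega$
is a regular function on $X$ with divisor $\wt q_1+\ldots+\wt q_m$, where
$\wt q_i$ is the point over $q_i$. If $\iota$ denotes the covering involution,
then $u\cdot(u\circ\iota)$ descends to a regular function on $Y$ with divisor
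$q_1+\ldots+q_m$. This contradicts the assumption.
\end{proof}

The assumption always holds for $m=1$, as $\ol Y$ has no meromorphic function of
degree one. It therefore also holds for $m=3$ when $q_2+q_3$ is a fibre of $x$.
These two choices give examples in every genus $g\ge2$. By Remark
\ref{generators}, $\cO(X)$ then has two topological generators, although the
algebra of regular functions on $X$ is not generated by two elements.

Our last example is the family of modular curves $Y(N)=\H/\Gamma(N)$. Here $\H$
is the upper half-plane and $\Gamma(N)$ is the kernel of
$SL_2(\Z)\to SL_2(\Z/N\Z)$.

\begin{proposition}\label{modular}
For every $N\ge1$ the curve $Y(N)$ embeds holomorphically in $\C^2$, and each
relatively compact, smoothly bounded domain in $Y(N)$ embeds properly.
\end{proposition}

\begin{proof}
For $N\le3$ the curve is a plane domain, so let $N\ge4$. The group
$\Gamma_1(N)$ acts freely on $\H$, and $Y_1(N)=\H/\Gamma_1(N)$ parametrizes the
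isomorphism classes of elliptic curves with a point of order $N$. Each such
pair has a unique Tate normal form
$$y^2+(1-c)xy-by=x^3-bx^2$$
with marked point $(0,0)$; see \cite[Chapter 4]{Hus}. For the pair
$(\C/(\Z+\tau\Z),1/N)$ the coefficients $b,c$ depend holomorphically on
$\tau\in\H$. They define an injective holomorphic map $Y_1(N)\to\C^2$. It is an
immersion, because a suitable branch of the period ratio of the cubic is a
holomorphic local left inverse of $\tau\mapsto(b,c)$.

The subgroup $\Gamma(N)$ is normal in $\Gamma_1(N)$ with quotient $\Z/N\Z$. Thus
$Y(N)\to Y_1(N)$ is an unbranched cyclic covering, and Theorem \ref{main}
applies.
\end{proof}

\end{document}
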